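\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\title[Ground states by iteration]{Ground states of semilinear elliptic equations by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Caju, Gaspar, Guaraco and Matthiesen says that, on convex domains and on manifolds with $\Ric\geq 0$, the unstable solutions of least energy of $\Delta u-F'(u)=0$ are mountain pass points of Morse index 1. We give a short proof, including existence, by iterating one linear Neumann problem. It uses no mountain pass theorem, deformation lemma, nonlinear heat flow or pointwise gradient estimate. It covers all the potentials they consider except those with two bottomless wells, for which we show that both the existence and the index statements are false.
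\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Neumann problem
\begin{equation}\label{eq}
\begin{cases}\Delta u-f(u)=0&\text{in }\Omega,\\ \partial_\nu u=0&\text{on }\partial\Omega,\end{cases}
\end{equation}
where $f=F'$ and the \emph{potential} $F:\R\to\R$ is a smooth Morse function with finitely many critical points, among them a local maximum. Solutions are classical, and local minimum points of $F$ are called \emph{wells}. Throughout, we assume:
\begin{enumerate}
\item[(D)] \emph{$\Omega$ is a compact connected Riemannian manifold of dimension $N$ with $\Ric\geq0$, and $\partial\Omega$ is either empty or smooth and convex.}
\end{enumerate}
The energy, which may take the value $+\infty$ on $W^{1,2}(\Omega)$, and its second variation at a solution $u$ are
\[
E(v)=\int_\Omega\frac{|\nabla v|^2}{2}+F(v),\qquad Q_u(z)=\int_\Omega|\nabla z|^2+f'(u)z^2.
\]
The \emph{Morse index} of $u$ counts the negative eigenvalues of $Q_u$, and $u$ is \emph{unstable} if there is at least one. A \emph{ground state} is an unstable solution of least energy.

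Caju, Gaspar, Guaraco and Matthiesen \cite{CGGM} characterized ground states as mountain pass points of index 1, extending a result of Gaspar and Guaraco for the Allen--Cahn equation \cite[Theorem 2.1]{GG}. The characterization consists of two inequalities. In \cite{CGGM}, the upper bound for the min-max value comes from the semilinear heat flow, followed by a minimization among the solutions that can be reached. The lower bound comes from a mountain pass theorem with Morse index information. Potentials with at most quadratic decay are treated separately, through pointwise gradient estimates.

We obtain both inequalities from the single map
\[
Tv=(L-\Delta)^{-1}\big(Lv-f(v)\big),\qquad L>\max(0,\sup f').
\]
It preserves order, and the energy is at most $E(v)$ on the whole segment from $v$ to $Tv$. Joining the points of two monotone orbits by segments gives a path through the ground state on which the energy is maximal there. Conversely, any path with the same endpoints must leave the basin of attraction of a well, and the orbit of the exit point accumulates at an unstable solution. Bottomless wells are handled by enclosing $F$ between two simpler potentials $F_*\leq F\leq F^*$. We build the path for $F^*$ and prove the lower bound for $F_*$, so that both hold for $F$. The only outside tools are standard facts about Sobolev spaces and linear equations.

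Several ingredients are old. The map $T$ is the monotone iteration of Sattinger and Amann \cite{Sattinger,Amann}, and the stability of its monotone limits belongs to the same theory. That it lowers the energy is the convex splitting principle of Elliott--Stuart and Eyre \cite{ES,Eyre}. Order and variational structure were combined by Hofer \cite{Hofer}, and Liu and Sun \cite{LS} find critical points on the boundary of a basin of a descending flow. Bonheure et al.\ \cite[Theorem 6.1]{BSPTW} use a flow built from the same kind of operator to bound the index of least energy nodal solutions. From \cite{CGGM} we keep three ideas: leaving $u$ along its first eigenfunction, adding a well to form $F^*$, and making a detour around $u$ to bound the index. Our contribution is the reduction of the whole proof to the discrete iteration and the two-sided comparison, together with the counterexamples of Section \ref{sec:counter}.

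\section{Main Results}

Write $c^-$ and $c^+$ for the first and the last critical point of $F$. The hypotheses considered in \cite{CGGM} are:
\begin{enumerate}
\item[(A1)] \emph{$c^-$ and $c^+$ are wells.}
\item[(A2)] \emph{$-\sgn(t)f(t)\leq C(1+|t|)$ on $\R$.}
\item[(A3)] \emph{$c^-$ is a well, $f(t)/t\to-\infty$ as $t\to+\infty$, and for some $\rho\in[0,1/2)$ and $p\in(2,2^*)$ we have $-f(t)\leq C(1+t^{p-1})$ and $F(t)-\rho tf(t)\geq t^2$ for all large $t$.}
\end{enumerate}
As we shall see, the second one has to be amended to:
\begin{enumerate}
\item[(A2$'$)] \emph{\textup{(A2)} holds and at least one of $c^-$, $c^+$ is a well.}
\end{enumerate}

\begin{definition}[\cite{CGGM}]
A continuous path $h:[-1,1]\to W^{1,2}(\Omega)$ is \emph{optimal at $u$} for $E$ if $h(0)=u$, $E(h(t))<E(u)$ for $t\neq0$, and $E\circ h$ is smooth near $0$ with $(E\circ h)''(0)<0$.
\end{definition}

\begin{theorem}\label{main}
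Assume \textup{(D)} and one of \textup{(A1)}, \textup{(A2$'$)}, \textup{(A3)}. Then \eqref{eq} has a ground state, and every ground state $u$ has the following properties.
\begin{enumerate}
\item Its Morse index is $1$, and there are constants $s^-<s^+$ such that
\[
E(u)=\inf_{\gamma\in\Gamma}\ \sup_{t\in[-1,1]}E(\gamma(t))>E(s^\pm),
\]
where $\Gamma$ is the set of continuous paths in $W^{1,2}(\Omega)$ from $s^-$ to $s^+$.
\item Some $h\in\Gamma$ is optimal at $u$.
\item Items \textup{(1)} and \textup{(2)} also hold for the energy of a potential $F^*$ which satisfies \textup{(A1)} and equals $F$ near the range of $u$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.3]{CGGM} in full. It also contains \cite[Theorems 2.1 and 2.4]{CGGM}, except when (A2) holds and both $c^\pm$ are local maxima. We do not prove that case, because it is false:

\begin{proposition}\label{counter}
On $S^N$, $N\geq2$, there are potentials satisfying \textup{(A2)}, with one well and two local maxima, for which:
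\begin{enumerate}
\item there is no ground state; or, respectively,
\item there is a non-constant ground state of Morse index at least $N+2$.
\end{enumerate}
\end{proposition}

\begin{remark*}
Under (A2$'$), Theorem \ref{main} gives the min-max formula for $E$ itself, whereas \cite{CGGM} states it for a modified energy. Also, (D) asks for neither strict convexity nor a point of positive curvature. All references to \cite{CGGM} are to its arXiv version.
\end{remark*}

The symmetry statement \cite[Theorem 2.7]{CGGM} follows quickly from the same argument.

\begin{corollary}\label{sym}
In Theorem \ref{main}, let $\Omega$ be a Euclidean ball or sphere centered at $0$, and let $u$ be a ground state. Then there is $x_0\neq0$ such that $u(x)\geq u(y)$ whenever $|x|=|y|$ and $x\cdot x_0\geq y\cdot x_0$. That is, $u$ is foliated Schwarz symmetric on the ball and Schwarz symmetric on the sphere.
\end{corollary}

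\noindent\textbf{Organization.} Section \ref{sec:apriori} deals with the behavior of $F$ at infinity. Theorem \ref{main} is proved in Section \ref{sec:mp}, Corollary \ref{sym} in Section \ref{sec:sym}, and Proposition \ref{counter} in Section \ref{sec:counter}.

\subsection*{Notation}\

\medskip
\begin{tabular}{ll}
$\|v\|_q$ & is the $L^q(\Omega)$ norm.\\
$2^*$ & is $2N/(N-2)$ if $N\geq3$, and $\infty$ otherwise.\\
$m(F)$ & is the infimum of the energies of the unstable solutions for $F$.\\
$E_*$, $E^*$, \dots & are the energies of the potentials $F_*$, $F^*$, \dots\\
$C$ & is a constant which may change from line to line.
\end{tabular}

\section{A priori estimates and compactness}\label{sec:apriori}

Replacing $F(t)$ by $F(-t)$ if necessary, we assume until Section \ref{sec:counter} that $c^-$ is a well. Put
\[
I=[c^-,c^+]\ \text{ if $c^+$ is a well},\qquad I=[c^-,\infty)\ \text{ otherwise}.
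\]
The gradient of a solution $u$ vanishes at its extrema, even at those on $\partial\Omega$, by the Neumann condition. Hence $f(\max u)\leq0\leq f(\min u)$, and so
\begin{equation}\label{range}
u(\Omega)\subset I,\qquad \min u\leq c^+.
\end{equation}

\begin{definition}
The potential $F$ is \emph{tame} if $f'$ is bounded above on $I$ and, for some $p\in(2,2^*)$ and $\rho\in(0,1/2)$,
\begin{align}
|f(t)|&\leq C(1+|t|^{p-1})&&\text{on }I,\label{growth}\\
F(t)-\rho tf(t)&\geq t^2-C&&\text{on }I.\label{AR}
\end{align}
\end{definition}

Under (A1) the interval $I$ is compact, so $F$ is tame and all solutions are uniformly bounded. In the other cases we use the following substitute.

\begin{proposition}\label{apriori}
Assume \textup{(A2$'$)} or \textup{(A3)}, with $c^+$ a local maximum. There are $A>0$, $p>2$ and, for each $M>\max(1,c^+)$, a tame potential $F_M\leq F$ such that:
\begin{enumerate}
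\item $F_M=F$ on $(-\infty,M]$, $F_M(t)=-At^p$ for $t\geq2M$, and $F_M$ has the same critical points as $F$;
\item for each $a\in\R$ there is $M_0$, independent of $M$, such that every solution $w$ for $F_M$ with $E_M(w)\leq a$ satisfies $\|w\|_\infty\leq M_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under (A2$'$), put $p=2+\frac1{2N}$ and take any $\rho\in(1/p,1/2)$. Under (A3), keep $p$ and, if needed, increase $\rho$ into $(1/p,1/2)$; this is allowed because $f(t)<0$ for large $t$. Thus $F$ satisfies \eqref{growth} in both cases, and \eqref{AR} under (A3).

We have $\rho p>1$, and $|F|+t|f|\leq Ct^p$ for $t\geq1$. So for $A$ large the function $D=F+At^p$ satisfies
\[
0\leq D\leq\rho tD'\leq Ct^p\qquad\text{for }t\geq1.
\]
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $D_M(t)=\chi(t/M)D(t)$, understood as $0$ for $t\leq M$, satisfies the same inequalities with $C$ independent of $M$. Set $F_M=F-D_M$. Then $F_M\leq F$ and $f_M\leq f$, and (1) follows. The potential $F_M$ is tame, as it equals $-At^p$ for large $t$. Moreover, it inherits \eqref{growth}, and under (A3) also \eqref{AR}, with constants independent of $M$.

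For (2), we first bound one norm $\|w\|_q$. Under (A3), the identity $\int|\nabla w|^2+wf_M(w)=0$ and \eqref{AR} give
\[
a\geq E_M(w)\geq\Big(\frac12-\rho\Big)\int_\Omega|\nabla w|^2+\int_\Omega w^2-C,
\]
which bounds $\|w\|_q$ for $q=p$.

Under (A2$'$), let $K=\max_If\geq0$ and $z=w-c^-+K$. By \eqref{range}, $z\geq K$, so $(1-\Delta)z=z-f_M(w)\geq0$. The Neumann Green function of $1-\Delta$ is bounded below by some $\kappa>0$: it equals $\int_0^\infty e^{-t}k_t\,dt$, where the heat kernel $k_t$ is continuous and positive on $\Omega\times\Omega$. Using \eqref{range} again,
\[
\kappa\int_\Omega z=\kappa\int_\Omega(1-\Delta)z\leq\min z\leq c^+-c^-+K,
\]
which bounds $\|w\|_q$ for $q=1$.

In both cases $q/(p-2)>\max(1,N/2)$. Take $r$ slightly below $q/(p-2)$, so that $r>\max(1,N/2)$ and $\alpha=p-1-q/r\in(0,1)$. The $W^{2,r}$ estimate for $1-\Delta$ and the Sobolev embedding give
\[
\|w\|_\infty\leq C\|w-f_M(w)\|_r\leq C\big(1+\|w\|_\infty^{\alpha}\|w\|_q^{q/r}\big),
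\]
and (2) follows.
\end{proof}

\begin{corollary}\label{compact}
Under the hypotheses of Theorem \ref{main}, the solutions of \eqref{eq} with $E\leq a$ form a compact subset of $C^2(\Omega)$.
\end{corollary}

\begin{proof}
By elliptic estimates, a uniform $L^\infty$ bound suffices. Under (A1) it is given by \eqref{range}. Otherwise, each solution is also a solution for $F_M$ when $M$ is large, and Proposition \ref{apriori} applies.
\end{proof}

\section{The mountain pass characterization}\label{sec:mp}

\subsection{Preliminary results}

Curvature and convexity enter only through the following known fact \cite{CH,Matano,FSV}, which holds for any potential.

\begin{lemma}\label{stable}
The stable solutions of \eqref{eq} are exactly the wells.
\end{lemma}

\begin{proof}
Let $u$ be a solution. Convexity and the Neumann condition give $\partial_\nu|\nabla u|^2\leq0$ on $\partial\Omega$. Bochner's formula gives $\frac12\Delta|\nabla u|^2\geq|\nabla^2u|^2+f'(u)|\nabla u|^2$. Integrating and using $|\nabla|\nabla u||\leq|\nabla^2u|$, we get $Q_u(|\nabla u|)\leq0$. If $u$ were stable and non-constant, $|\nabla u|$ would be a first Neumann eigenfunction, hence positive up to the boundary. But it vanishes where $u$ is maximal. Finally, a constant solution $c$ is stable if and only if $f'(c)\geq0$, which means that $c$ is a well.
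\end{proof}

Now let $F$ be tame. Fix $L>\max(0,\sup_If')$ and give $W^{1,2}(\Omega)$ the Hilbert norm $\|v\|^2=\int|\nabla v|^2+Lv^2$. Let $X$ be the closed convex subset of functions with values in $I$. By \eqref{growth}, $E$ is continuous on $X$. The function $G(t)=Lt^2/2-F(t)$ is convex on $I$, and
\[
E(v)=\frac12\|v\|^2-\int_\Omega G(v).
\]
Put $g=G'$. For $v\in X$, define $Tv$ by
\[
\langle Tv,z\rangle=\int_\Omega g(v)z\qquad\text{for all }z\in W^{1,2}(\Omega).
\]
In other words, $(L-\Delta)Tv=Lv-f(v)$ with the Neumann condition.

\begin{lemma}\label{T}
\
\begin{enumerate}
\item[(a)] $T:X\to X$ is continuous and order preserving, and its fixed points are the solutions of \eqref{eq}.
\item[(b)] $E\leq E(v)$ on the segment from $v$ to $Tv$, and $E(Tv)\leq E(v)-\frac12\|v-Tv\|^2$.
\item[(c)] If $E(T^nv)$ is bounded below, a subsequence of $T^nv$ converges to a solution.
\item[(d)] For each well $s$, the basin $B_s=\{v\in X:T^nv\to s\}$ is open in $X$.
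\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{growth} and the compact embedding $W^{1,2}\subset L^p$, the map $T$ is continuous and sends bounded sets to precompact sets. It preserves order by the weak maximum principle, since $g$ is increasing on $I$. It fixes $c^\pm$, so it preserves $X$. Fixed points are weak solutions, and they are smooth by the usual subcritical bootstrap. Conversely, solutions lie in $X$ by \eqref{range}.

(b) By convexity, $\int G(w)-G(v)\geq\langle Tv,w-v\rangle$ for all $w\in X$. Therefore
\[
E(w)-E(v)\leq\tfrac12\|w-Tv\|^2-\tfrac12\|v-Tv\|^2,
\]
which gives both claims.

(c) Put $v_n=T^nv$. By (b), $\|v_n-Tv_n\|\to0$ and $E(v_n)\leq E(v)$. By \eqref{AR},
\[
E(v_n)-\rho\langle v_n-Tv_n,v_n\rangle\geq\Big(\frac12-\rho\Big)\int_\Omega|\nabla v_n|^2+\int_\Omega v_n^2-C,
\]
so $v_n$ is bounded. Hence $v_{n+1}=Tv_n$ has a convergent subsequence, and its limit is a fixed point.

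(d) Since $0<g'(s)<L$, \eqref{growth} gives $\theta<1$ with $|g(t)-g(s)|\leq\theta L|t-s|+C|t-s|^{p-1}$ on $I$. By the H\"older and Sobolev inequalities,
\[
\|Tv-s\|^2=\int_\Omega(g(v)-g(s))(Tv-s)\leq\big(\theta\|v-s\|+C\|v-s\|^{p-1}\big)\|Tv-s\|.
\]
So $B_s$ contains an open ball of $X$ around $s$, and it is the union of the preimages of this ball under the maps $T^n$.
\end{proof}

The next two lemmas give the lower and the upper bound for the min-max value.

\begin{lemma}\label{barrier}
Let $F$ be tame, $s$ a well, and $s'\in I\setminus\{s\}$ a constant with $F(s')\leq F(s)$. Every path in $X$ from $s$ to $s'$ contains a point $v$ with
\[
E(v)\geq E(Tv)\geq m(F).
\]
Consequently, $\sup E\geq m(F)$ along every path in $W^{1,2}(\Omega)$ from $s$ to $s'$.
\end{lemma}

\begin{proof}
By Lemma \ref{T}(b), $E>E(s)$ on $B_s\setminus\{s\}$. So $s'\notin B_s$, and the path contains a point $v$ of the closed set $\Sigma=\overline{B_s}\setminus B_s$. The map $T$ preserves both $\overline{B_s}$ and $X\setminus B_s$, hence $\Sigma$. Also $E\geq E(s)$ on $\Sigma$. By Lemma \ref{T}(c), the orbit of $v$ accumulates at a solution $w\in\Sigma$, and $E(w)\leq E(Tv)\leq E(v)$. The basins are open and pairwise disjoint, so $\Sigma$ contains no well. Thus $w$ is unstable by Lemma \ref{stable}, and $E(w)\geq m(F)$.

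For the last claim, truncate the values of the path to $I$. This operation is continuous in $W^{1,2}(\Omega)$, and it does not increase $E$ because $F$ increases as one moves away from $I$.
\end{proof}

\begin{lemma}\label{path}
Assume \textup{(A1)}. Let $u$ be an unstable solution and $\phi_u>0$ a first eigenfunction of $Q_u$. There are wells $s^-<u<s^+$ and a path $h$ in $X$ from $s^-$ to $s^+$ which is optimal at $u$, with $h(t)=u+t\phi_u$ for small $|t|$.
\end{lemma}

\begin{proof}
Let $w$ be any unstable solution, with first eigenvalue $-\mu<0$ and first eigenfunction $\phi_w>0$. By the strong maximum principle and Hopf's lemma, $c^-<w<c^+$. So $v=w+t\phi_w$ lies in $X$ for small $|t|$, and
\[
(L-\Delta)(Tv-v)=\Delta v-f(v)=t\mu\phi_w+O(t^2).
\]
By the maximum principle, for small $t>0$,
\begin{equation}\label{repel}
T(w+t\phi_w)>w+t\phi_w,\qquad T(w-t\phi_w)<w-t\phi_w.
\end{equation}

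The function $t\mapsto E(u+t\phi_u)$ is smooth and has a non-degenerate maximum at $0$. Choose $\delta\in(0,1)$ so that it is less than $E(u)$ for $0<|t|\leq\delta$, and so that \eqref{repel} holds for $w=u$ and $t=\delta$. The functions $v_n=T^n(u+\delta\phi_u)$ then satisfy $v_0<v_1\leq v_2\leq\cdots$. As $E$ is bounded below, a subsequence converges to a solution $w\geq v_1>v_0$.

If $w$ were unstable, we could take $t>0$ small with $v_0\leq w-t\phi_w$. Then \eqref{repel} and induction would give $v_n\leq w-t\phi_w$ for all $n$, which is absurd. So $w$ is a well $s^+$, and $v_n\to s^+$ by Lemma \ref{T}(d).

Set $h(t)=u+t\phi_u$ on $[0,\delta]$. On $[\delta,1)$ let $h$ run through the polygon with vertices $v_0,v_1,v_2,\dots$, and put $h(1)=s^+$. This path is continuous, and $E(h(t))\leq E(v_0)<E(u)$ on $[\delta,1]$ by Lemma \ref{T}(b). The half $t\leq0$ is built in the same way from $u-\delta\phi_u$.
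\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}\

\medskip
\noindent\textbf{Existence.} A local maximum $c$ of $F$ is an unstable solution. Put $a=E(c)$. By Corollary \ref{compact}, some minimizing sequence of unstable solutions converges in $C^2$ to a solution. The limit is not a well, because a solution $w$ uniformly close to a well has $f'(w)>0$ and is stable. By Lemma \ref{stable}, the limit is a ground state.

\medskip
\noindent\textbf{The comparison potentials.} Let $u$ be any ground state. Under (A1), take $F_*=F^*=F$. Otherwise, take $A$, $p$ and $M_0$ from Proposition \ref{apriori}, and fix $M>\max(1,c^+,M_0)$ so large that $-A(3M)^p\leq\min_{[c^-,c^+]}F$. Put $F_*=F_M$. A solution for either $F$ or $F_*$ with energy at most $a$ is bounded by $M_0$, and the two potentials agree up to $M$. Hence $m(F_*)=m(F)=E(u)$.

Next, let $\eta$ be smooth and non-increasing, with $\eta=1$ on $(-\infty,M]$, $\eta(3M)=0$ and $\eta'(3M)<0$. Let $F^*$ be the primitive of $\eta f$ that equals $F$ on $(-\infty,M]$. Since $f<0$ on $[M,\infty)$, we have $F^*\geq F$, and the only new critical point is a non-degenerate well at $3M$. In every case, $F_*$ is tame, $F^*$ satisfies (A1), and
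\[
F_*\leq F\leq F^*,\qquad\text{with equality near the range of }u.
\]

\medskip
\noindent\textbf{The min-max formula.} Lemma \ref{path}, applied to $F^*$, gives wells $s^-<s^+$ of $F^*$ and a path $h\in\Gamma$ optimal at $u$ for $E^*$. It is then also optimal for $E$ and $E_*$. Either both $s^\pm$ are wells of $F_*$, or $s^-$ is a well of $F_*$ and $s^+=3M$, in which case $F_*(s^+)\leq F_*(s^-)$. So Lemma \ref{barrier} applies to $F_*$, with the endpoints in a suitable order. For every $\gamma\in\Gamma$ we get
\begin{equation}\label{lower}
\sup E^*\circ\gamma\ \geq\ \sup E\circ\gamma\ \geq\ \sup E_*\circ\gamma\ \geq\ m(F_*)=E(u),
\end{equation}
with equality throughout for $\gamma=h$. The strict inequalities at the endpoints follow from optimality.

\medskip
\noindent\textbf{The index.} Suppose that $Q_u$ has a second eigenfunction $\psi\perp\phi_u$ with negative eigenvalue. Then $Q_u$ is negative definite on the span of $\phi_u$ and $\psi$. So for small $\tau>0$ we have $E<E(u)$ on the half circle
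\[
u+\tau(\phi_u\cos\vartheta+\psi\sin\vartheta),\qquad 0\leq\vartheta\leq\pi,
\]
which joins $h(\tau)$ to $h(-\tau)$. Replacing $h|_{[-\tau,\tau]}$ by this arc contradicts \eqref{lower}. Hence $u$ has index 1, for $F$ and for $F^*$ alike.\qed

\section{Symmetry of ground states}\label{sec:sym}

As in \cite{CGGM}, we polarize the optimal path, and we conclude by the argument of Bartsch, Weth and Willem \cite{BWW}.

\begin{proof}[Proof of Corollary \ref{sym}]
Choose a point $x_0\neq0$ of $\Omega\setminus\partial\Omega$ which maximizes $u$ on $\{|x|=|x_0|\}$. Let $H$ be an open half-space with $0\in\partial H$ and $x_0\in H$, and let $\sigma$ be the reflection across $\partial H$. The polarization $v^H$ equals $\max(v,v\circ\sigma)$ on $\Omega\cap H$ and $\min(v,v\circ\sigma)$ elsewhere. The map $v\mapsto v^H$ is continuous on $W^{1,2}(\Omega)$ and fixes the constants. It preserves $E_*$, since it only exchanges values, and lengths of gradients, at pairs of reflected points.

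Apply Lemma \ref{barrier}, for $F_*$, to the path $h(t)^H$. The only point of this path with $E_*\geq m(F_*)$ is $u^H$. Hence $E_*(Tu^H)=E_*(u^H)$, and $u^H$ is a solution by Lemma \ref{T}. On $\Omega\cap H$, the function $u^H-u\geq0$ solves a linear equation and vanishes at $x_0$. By the strong maximum principle it vanishes identically, that is, $u\geq u\circ\sigma$ on $\Omega\cap H$.

If $|x|=|y|$ and $x\cdot x_0>y\cdot x_0$, the choice $H=\{z:z\cdot(x-y)>0\}$ gives $u(x)\geq u(y)$. The case $x\cdot x_0=y\cdot x_0$ follows by continuity.
\end{proof}

\section{The case of two bottomless wells}\label{sec:counter}

The obstruction in this case is resonance with a higher eigenvalue of the Laplacian.

\begin{proof}[Proof of Proposition \ref{counter}]
Let $Y\subset W^{1,2}(S^N)$ be the subspace of functions that are odd in $x_1$ and odd in $x_2$. The lowest eigenvalue of $-\Delta$ on $Y$ is $\lambda=2(N+1)$. It is simple on $Y$, with eigenfunction $\phi=x_1x_2$. Choose an even potential
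\[
F_0(t)=-\frac\lambda2t^2-V(t),\qquad V(t)=|t|\sin\log\log|t|\ \text{ for large }|t|,
\]
whose critical points are a well at $0$ and two local maxima. Note that $V'$ is bounded and that $V''\to0$ at infinity. For small $\e\geq0$, the potential $F_\e=F_0+\e t^2/2$ has the same configuration of critical points and satisfies (A2). Since $f_\e$ is odd, the critical points of $E_\e|_Y$ are solutions. The non-zero ones are non-constant, hence unstable by Lemma \ref{stable}.

(1) By dominated convergence, as $b\to+\infty$,
\[
E_0(b\phi)=-\int_{S^N}V(b\phi)=-b\big(\|\phi\|_1\sin\log\log b+o(1)\big).
\]
The spectral gap and the bound on $V'$ give $\kappa>0$ and $C$ such that, for all $b$ and all $z\in Y$ orthogonal to $\phi$,
\[
E_0(b\phi+z)\geq E_0(b\phi)+\kappa\|z\|_{W^{1,2}}^2-C.
\]
Define $b_j$ by $\log\log b_j=2\pi j-\pi/2$. By the direct method, $E_0$ attains its minimum on the slab $\{b\phi+z:b_j\leq b\leq b_{j+1}\}$ of $Y$. These minima tend to $-\infty$, while $E_0>0$ on the two faces of the slab for large $j$. So for large $j$ the minimizers are unstable solutions. Hence $m(F_0)=-\infty$, and $F_0$ has no ground state.

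(2) For small $\e>0$, the number $\lambda-\e$ is not an eigenvalue of $-\Delta$. The equation reads $(-\Delta-\lambda+\e)u=V'(u)$, with bounded right-hand side, so its solutions form a compact subset of $C^2$. As in Section \ref{sec:proof}, there is a ground state $u_\e$.

The functional $E_\e$ is coercive on $Y$, and $\min_YE_\e\to\inf_YE_0=-\infty$ as $\e\to0$. The minimizers are thus eventually unstable solutions, and $E_\e(u_\e)\to-\infty$. This forces $\|u_\e\|_2\to\infty$, so $u_\e$ is non-constant for small $\e$. By the equation, $u_\e/\|u_\e\|_2$ is bounded in $W^{2,2}$. Any sequence $\e\to0$ therefore has a subsequence along which it converges, in $L^2$ and almost everywhere, to a $\lambda$-eigenfunction. This eigenfunction is non-zero almost everywhere. Hence $|u_\e|\to\infty$ almost everywhere, and the uniformly bounded functions $f_\e'(u_\e)$ tend to $-\lambda$ almost everywhere. Since $\lambda>N$, the form $Q_{u_\e}$ is negative definite on the span of $1,x_1,\dots,x_{N+1}$ for all small $\e$.
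\end{proof}

\begin{remark*}
No choice of $F^*$ repairs (2). If the non-constant function $u_\e$ is a solution for $F^*$, then $f^*=f_\e$ on its range, so its index is unchanged. The unstable solutions in (1) are not uniformly bounded, so the a priori estimate \cite[Proposition 2.5]{CGGM} also fails for these potentials. The source of the discrepancy is the last equality in the proof of Claim 2 of \cite[Proposition 3.5]{CGGM}, where $2-\delta$ should be $(2-\delta)/\delta$.
\end{remark*}

\end{document}
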